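\documentclass[12pt]{amsart}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\let\epsilon\varepsilon

\begin{document}

\title{The entry-exit function and an approximate first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For small $\epsilon>0$, orbits of $\dot x=\epsilon f(x,z,\epsilon)$, $\dot z=g(x,z,\epsilon)z^2$ can follow the $x$-axis well past a point where it turns from attracting to repelling. De Maesschalck and Schecter proved that the resulting return map to a line $z=z_0$ is a $C^\infty$ function of the starting point, $\epsilon$ and $\epsilon\log\epsilon$, and that the logarithm is absent under a flatness condition. We give a short proof of their theorem. One linear recursion yields an approximate first integral, and when this function is used as a coordinate, the singularly perturbed equation becomes a regular one.
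\end{abstract}

\maketitle

\section{Introduction}

We study the planar system
\begin{equation}\label{sys}
\dot x=\epsilon f(x,z,\epsilon),\qquad \dot z=g(x,z,\epsilon)z^2,
\end{equation}
under the assumptions
\begin{equation}\label{signs}
f(x,0,0)>0,\qquad x\,g(x,0,0)>0\ \text{ for } x\ne0.
\end{equation}
When $\epsilon>0$ is small, an orbit through $(x_0,z_0)$, with $x_0<0$ and $z_0>0$ small, falls almost vertically toward the $x$-axis and then creeps along it. It rises again only near the point $p_0(x_0)>0$ determined by
\begin{equation}\label{inout}
\int_{x_0}^{p_0(x_0)}\frac{g(x,0,0)}{f(x,0,0)}\,dx=0.
\end{equation}
The map $p_0$ is known as the entry-exit function \cite{benoit}.

The same delay occurs in the more familiar system
\begin{equation}\label{lin}
\dot x=\epsilon f(x,z,\epsilon),\qquad \dot z=g(x,z,\epsilon)z.
\end{equation}
For \eqref{lin} it has been analyzed by asymptotic expansions \cite{haberman}, by comparison arguments \cite{schecter}, and through the variational equation \cite{dem}. Hsu \cite{hsu} used the Exchange Lemma to obtain any finite degree of smoothness of the return map; see also \cite{lu}. These results concern the linear factor $z$. For \eqref{sys}, the regularity of the return map was determined by De Maesschalck and Schecter \cite{ds}. Further degenerate problems are treated in \cite{wz,hk}, the latter of which relies on the local analysis in \cite{ds}.

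In what follows $\epsilon\ge0$, \emph{smooth} means $C^\infty$ up to the boundary $\epsilon=0$, and $\epsilon\log\epsilon$ is read as $0$ at $\epsilon=0$. A smooth function is \emph{flat} in one of its variables if it vanishes to infinite order where that variable is $0$. As in \cite{ds}, a smooth function $h(x,z,\epsilon)$ has \emph{property $\mathcal F$} if $h(x,z,\epsilon)-h(x,0,\epsilon)$ is flat in $z$. Products, reciprocals and $x$-derivatives inherit this property.

Our purpose is to give a simpler proof of the main theorem of \cite{ds}.

\begin{thm}[{\cite[Theorem 1.1]{ds}}]\label{th:main}
Let $f$ and $g$ be smooth and satisfy \eqref{signs}, and let $x_0^*<0$ be a point at which \eqref{inout} defines $p_0$. For every sufficiently small $z_0>0$ there are $\epsilon_0>0$ and a neighborhood $I_0$ of $x_0^*$ with the following properties.
\begin{enumerate}
\item If $x_0\in I_0$ and $0<\epsilon<\epsilon_0$, the forward orbit of \eqref{sys} through $(x_0,z_0)$ returns to the line $z=z_0$. Denote the first return point by $(p(x_0,\epsilon),z_0)$, and set $p(x_0,0)=p_0(x_0)$.
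\item There is a smooth function $\tilde p$ such that
\[
p(x_0,\epsilon)=\tilde p(x_0,\epsilon,\epsilon\log\epsilon)\quad\text{on } I_0\times[0,\epsilon_0).
\]
\item If $g/f$ has property $\mathcal F$, then $p$ is smooth on $I_0\times[0,\epsilon_0)$.
\end{enumerate}
\end{thm}

An example in \cite[Section 5]{ds} shows that the logarithm in (2) cannot be omitted. The theorem also covers \eqref{lin}, by a substitution due to the same authors. Setting $z=e^{-1/u}$ turns \eqref{lin} into a system of the form \eqref{sys} in the variables $(x,u)$. Its coefficients, extended to $u\le0$ by their values at $z=0$, are smooth and have property $\mathcal F$. This gives the following.

\begin{cor}[{\cite[Corollary 1.2]{ds}}]
Theorem \ref{th:main} holds for \eqref{lin} as well, and in that case $p$ is always smooth in $(x_0,\epsilon)$.
\end{cor}

The proof in \cite{ds} blows up the $x$-axis and studies the flow past a line of resonant saddles. It makes a preparatory change of coordinates and then derives finite-order normal forms by two inductions, one for (2) and one for (3). For each $N$ it proves that a rescaled normal form is $C^N$ on a region that shrinks with $\epsilon$. Finally it assembles the resulting $C^N$ representations of $p$ into a smooth one, using uniqueness of asymptotic expansions and Borel's theorem. A general normal form theory for manifolds of saddles is developed in \cite{duignan}.

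Our proof uses no normal form, no invariant manifold theory and no $C^N$ approximations. It rests on one observation. Put $E=\epsilon/z$ and $v=\epsilon\log\epsilon$. Then
\[
z=\frac{\epsilon}{E},\qquad z\log z=\frac{v-\epsilon\log E}{E}
\]
are smooth functions of $(E,\epsilon,v)$, apart from singularities of finite order at $E=0$. A factor that is flat in $E$ absorbs such singularities. So it is enough to find a function of $(x,z,z\log z,\epsilon,E)$ that is constant along orbits up to an error flat in $E$. A linear recursion does this, and the same recursion gives (3). The function $\tilde p$ then comes from smooth dependence of solutions on parameters, with $v$ as one of the parameters.

Several ingredients are borrowed. The variable $E$ and the intermediate section $E=E_1$ come from a chart of the blow-up in \cite{ds}. Matching a forward orbit with a backward one is used in \cite{hsu,hk}. Solving an equation formally, summing by Borel's theorem and then dealing with a flat error is the scheme of Sternberg and Chen \cite{sternberg,chen}. Treating logarithmic monomials as separate variables is customary in the study of Dulac maps \cite{roussarie}. To our knowledge, what is new is the reduction of the present problem to a regular equation by means of a series in $E$ alone.

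Section \ref{sec:global} deduces Theorem \ref{th:main} from a local statement, Proposition \ref{prop:local}, which is proved in Section \ref{sec:local}. Besides calculus and the basic theory of ordinary differential equations, we use only Borel's theorem. We do not discuss the finitely differentiable variant in \cite[Section 4]{ds}.

\section{Reduction to a local problem}\label{sec:global}

\subsection{The variable $E$}

Let $a_-=x_0^*$ and $a_+=p_0(x_0^*)$. Choose compact intervals $U_\pm$ that contain $a_\pm$ in their interiors and do not contain $0$. Take $z_0>0$ so small that, for $0\le z\le z_0$, we have $g(x,z,0)\neq0$ on $U_-\cup U_+$ and $f(x,z,0)>0$ on the convex hull of $U_-\cup U_+$. Rescaling $z$ multiplies $g$ by a positive constant and affects neither $p_0$ nor property $\mathcal F$, so we may assume $z_0=1$.

Put $h=g/f$ and
\[
H(x)=\int_0^xh(s,0,0)\,ds .
\]
By \eqref{signs}, $H$ decreases strictly for $x\le0$ and increases strictly for $x\ge0$. Equation \eqref{inout} says that $H(p_0(x_0))=H(x_0)$.

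For small $\epsilon>0$, the coordinate $x$ increases along orbits in the region just described, and $E=\epsilon/z$ satisfies
\begin{equation}\label{dEdx}
\frac{dE}{dx}=-h\Bigl(x,\frac\epsilon E,\epsilon\Bigr).
\end{equation}
The strip $0<z\le1$ corresponds to $E\ge\epsilon$. For $x\in U_\pm$ we may put $k=-1/h$ and use $E$ as the independent variable. The orbit through $(x_0,1)$ is then given by
\begin{equation}\label{dxdE}
\frac{dx}{dE}=k\Bigl(x,\frac\epsilon E,\epsilon\Bigr),\qquad x(\epsilon)=x_0 .
\end{equation}
For $\epsilon=0$ we read $\epsilon/E$ as $0$. In that case both \eqref{dEdx} and \eqref{dxdE} conserve $E+H(x)$.

\subsection{Passage from $z=1$ to $E=E_1$}

The next proposition makes no assumption on the sign of $k$, so it applies at both $a_-$ and $a_+$.

\begin{prop}\label{prop:local}
Let $a$ be an interior point of a compact interval $U$, and let $k$ be smooth near $U\times[0,1]\times\{0\}$. There are $E_1>0$ and a smooth function $X(x_0,\epsilon,v)$, defined near $(a,0,0)$, with the following properties.
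\begin{enumerate}
\item For $x_0$ near $a$ and small $\epsilon\ge0$, the solution of \eqref{dxdE} stays in $U$ for $\epsilon\le E\le E_1$, and
$x(E_1)=X(x_0,\epsilon,\epsilon\log\epsilon)$.
\item If $k$ has property $\mathcal F$, then $X$ does not depend on $v$.
\end{enumerate}
\end{prop}

\subsection{Passage from $E=E_1$ to $x=0$}

Apply the proposition with $a=a_\pm$ and $U=U_\pm$, for either choice of sign. Consider the solution of \eqref{dEdx} that has the value $E_1$ at $x=X(x_0,\epsilon,v)$. When $(x_0,\epsilon,v)=(a,0,0)$, this solution is $E=H(a)-H(x)$, and it satisfies $E\ge E_1$ between $X(a,0,0)$ and $0$. The right side of \eqref{dEdx} is smooth near this arc, including at $\epsilon=0$. Hence for $(x_0,\epsilon,v)$ near $(a,0,0)$ the solution reaches $x=0$ while staying in $E>E_1/2$, and its value there is a smooth function $G_\pm(x_0,\epsilon,v)$. Conservation of $E+H(x)$ gives
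\begin{equation}\label{G0}
G_\pm(x_0,0,0)=H(x_0).
\end{equation}

Now join the two passages, with $\epsilon>0$ small and $v=\epsilon\log\epsilon$. Since $k>0$ on $U_-$ and $k<0$ on $U_+$, both passages move toward $x=0$. Thus the orbit through $(x_0,1)$, followed forward if $x_0$ is near $a_-$ and backward if $x_0$ is near $a_+$, meets $x=0$ at
\[
E=G_\pm(x_0,\epsilon,\epsilon\log\epsilon).
\]
Along the way $E>\epsilon$, that is, $0<z<1$, except at the starting point.

\subsection{Proof of Theorem \ref{th:main}}

We have $H(a_+)=H(a_-)$ and $H'(a_+)\ne0$. By \eqref{G0} and the implicit function theorem, the equation
\begin{equation}\label{match}
G_+(\tilde p,\epsilon,v)=G_-(x_0,\epsilon,v)
\end{equation}
has a smooth solution $\tilde p(x_0,\epsilon,v)$ near $(a_-,0,0)$ with $\tilde p(a_-,0,0)=a_+$. At $\epsilon=v=0$ it reads $H(\tilde p)=H(x_0)$, so $\tilde p(x_0,0,0)=p_0(x_0)$.

For small $\epsilon>0$ and $v=\epsilon\log\epsilon$, equation \eqref{match} says that the forward orbit of $(x_0,1)$ and the backward orbit of $(\tilde p,1)$ meet on $x=0$. They therefore form one orbit, which lies in $0<z<1$ between these two points. This proves (1) and (2).

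If $h$ has property $\mathcal F$, so does $k$. Then $G_\pm$, and hence $\tilde p$, do not depend on $v$. This proves (3). \qed

\section{Passage near the entry and exit points}\label{sec:local}

It remains to prove Proposition \ref{prop:local}. Fix $\epsilon_1>0$ and a product of intervals $B$, open in the half-space $\epsilon\ge0$, such that $k$ is smooth on $B$ and $B$ contains $U\times[0,1]\times[0,\epsilon_1]$.

Along a solution of \eqref{dxdE}, put $z=\epsilon/E$ and $w=z\log z$, with $z=w=0$ if $\epsilon=0$. Then $E\,dz/dE=-z$ and $E\,dw/dE=-(z+w)$. So every smooth function $Y(x,z,w,\epsilon,E)$ satisfies
\begin{equation}\label{chain}
E\frac{dY}{dE}=EY_E-DY+EkY_x,\qquad\text{where } D=z\partial_z+(z+w)\partial_w .
\end{equation}
We now regard $x,z,w,\epsilon,E$ as independent variables, and look for a function $Y$ that makes the right side flat in $E$.

\subsection{An approximate first integral}

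Let $V_n$ be the space of polynomials in $w$ of degree at most $n$ whose coefficients are smooth functions of $(x,z,\epsilon)\in B$.

\begin{prop}\label{prop:solve}
For $n\ge1$ and $Q\in V_{n-1}$, the equation $(D-n)P=Q$ has a solution $P\in V_n$. If $Q$ lies in $V_0$ and has property $\mathcal F$, then $P$ can be chosen in $V_0$ with property $\mathcal F$.
\end{prop}

\begin{proof}
By linearity we may take $Q=bw^j$ with $b\in V_0$ and $0\le j<n$. We use induction on $j$. Let $m=n-j\ge1$. Taylor's formula gives
\[
b=\sum_{i=0}^m b_i(x,\epsilon)z^i+z^{m+1}r(x,z,\epsilon),
\]
with $r$ smooth on $B$. The function
\[
c=\sum_{i=0}^{m-1}\frac{b_i}{i-m}\,z^i+z^m\int_0^z r(x,s,\epsilon)\,ds
\]
satisfies $zc_z-mc=b-b_mz^m$. Also $(D-n)(z^{m-1}w^{j+1})=(j+1)z^mw^j$. Therefore
\[
(D-n)\Bigl(cw^j+\frac{b_m}{j+1}\,z^{m-1}w^{j+1}\Bigr)=bw^j+jzc\,w^{j-1}.
\]
The last term is absent if $j=0$, and otherwise it lies in $(D-n)V_n$ by the induction hypothesis. This proves the first assertion.

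If $j=0$ and $b$ has property $\mathcal F$, then $b_1=\dots=b_m=0$ and $r$ is flat in $z$. So $P=c$ is a solution with property $\mathcal F$.
\end{proof}

Starting from $P_0=x$, use Proposition \ref{prop:solve} to choose $P_n\in V_n$ with
\begin{equation}\label{rec}
(D-n)P_n=k\,\partial_xP_{n-1},\qquad n\ge1 .
\end{equation}
If $k$ has property $\mathcal F$, we choose each $P_n$ in turn in $V_0$ with property $\mathcal F$.

Borel's theorem \cite[Theorem 1.2.6]{hormander} states that, given smooth functions $P_0,P_1,\dots$ on a common neighborhood of a compact set $K$, there is a smooth function $Y$ of the same variables and of $E\in\mathbb R$ whose Taylor series at $E=0$ is $\sum P_nE^n$ at all points near $K$. We apply it with
\[
K=\{(x,z,w,\epsilon): x\in U,\ 0\le z\le1,\ -1\le w\le0,\ 0\le\epsilon\le\epsilon_1\}.
\]
Since $DP_0=0$, the right side of \eqref{chain} has the Taylor series
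\[
\sum_{n\ge1}\bigl((n-D)P_n+k\,\partial_xP_{n-1}\bigr)E^n,
\]
which vanishes by \eqref{rec}. Thus, near $K\times\{0\}$,
\begin{equation}\label{R}
Y|_{E=0}=x,\qquad EY_E-DY+EkY_x=ER,
\end{equation}
where $R$ is smooth and flat in $E$.

\subsection{The regular equation}

We use $y=Y$ as a coordinate in place of $x$. Since $Y_x=1$ at $E=0$, the map
\[
\Psi(x,z,w,\epsilon,E)=(Y,z,w,\epsilon,E)
\]
is a diffeomorphism on a product neighborhood of $K\times\{0\}$ in which $Y_x>0$. Choose $E_1>0$ so that this neighborhood contains $K\times[0,E_1]$ and
\begin{equation}\label{E1}
E_1\max_K|k|<\operatorname{dist}(a,\partial U).
\end{equation}
Multiplying $R\circ\Psi^{-1}$ by a cutoff function, we get a smooth, compactly supported function $\rho(y,z,w,\epsilon,E)$ that is flat in $E$ and equals $R\circ\Psi^{-1}$ on $\Psi(K\times[0,E_1])$. With $v$ an independent real parameter, define
\[
\Phi(y,E,\epsilon,v)=
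\begin{cases}
\rho\Bigl(y,\dfrac\epsilon E,\dfrac{v-\epsilon\log E}{E},\epsilon,E\Bigr)&\text{if } E>0,\\[2mm]
0&\text{if } E\le0.
\end{cases}
\]

\begin{prop}\label{prop:smooth}
The function $\Phi$ is smooth and bounded.
\end{prop}

\begin{proof}
It is bounded because $\rho$ is. For $E>0$, each partial derivative of $\Phi$ is a finite sum of partial derivatives of $\rho$, multiplied by polynomials in $\epsilon$, $v$, $1/E$ and $\log E$. Since $\rho$ is flat in $E$ and has compact support, each of its partial derivatives is $O(E^N)$ for every $N$, uniformly in the other arguments. Hence all partial derivatives of $\Phi$ tend to $0$ as $E\to0^+$, locally uniformly in $(y,\epsilon,v)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Consider the initial value problem
\begin{equation}\label{reg}
\frac{dy}{dE}=\Phi(y,E,\epsilon,v),\qquad y(\epsilon)=Y(x_0,1,0,\epsilon,\epsilon).
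\end{equation}
By Proposition \ref{prop:smooth} its solution exists for all $E$. The right side, the initial time and the initial value are all smooth in $(x_0,\epsilon,v)$. So the value of the solution at $E=E_1$ is a smooth function $\eta(x_0,\epsilon,v)$.

Let $x(E)$ solve \eqref{dxdE}, with $x_0$ near $a$ and $\epsilon\ge0$ small. By \eqref{E1}, $x(E)$ exists and stays in $U$ for $\epsilon\le E\le E_1$, so $(x,z,w,\epsilon)$ stays in $K$. Put $y(E)=Y(x,z,w,\epsilon,E)$ along this solution. By \eqref{chain} and \eqref{R} we have $dy/dE=R$, which is the differential equation in \eqref{reg} with $v=\epsilon\log\epsilon$. The initial condition in \eqref{reg} holds too. For $\epsilon>0$ this is because $(z,w)=(1,0)$ at $E=\epsilon$, and for $\epsilon=0$ both sides equal $x_0$. Consequently $y(E_1)=\eta(x_0,\epsilon,\epsilon\log\epsilon)$.

Let $\xi$ be the first component of $\Psi^{-1}$, and set
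\[
X(x_0,\epsilon,v)=\xi\Bigl(\eta(x_0,\epsilon,v),\frac\epsilon{E_1},\frac{v-\epsilon\log E_1}{E_1},\epsilon,E_1\Bigr).
\]
At $(a,0,0)$ the argument of $\xi$ lies in $\Psi(K\times[0,E_1])$, by the case $\epsilon=0$ of the previous paragraph. So $X$ is defined and smooth near $(a,0,0)$, and $x(E_1)=X(x_0,\epsilon,\epsilon\log\epsilon)$. This proves (1).

If $k$ has property $\mathcal F$, no $P_n$ depends on $w$, and we omit this variable from $K$, $Y$, $\Psi$ and $\rho$. The parameter $v$ enters $\Phi$ and $X$ only through $w$, so it does not appear. This proves (2). \qed

\begin{rem}
The proof of Proposition \ref{prop:solve} shows where the logarithm originates: the coefficient of $w$ in $P_1$ is $k_z(x,0,\epsilon)$. For the example $h=x+\alpha z$ of \cite[Section 5]{ds}, this coefficient is $\alpha/x^2$.
\end{rem}

\begin{rem}
If $f$ and $g$ depend smoothly on finitely many further parameters, these can be carried through every step alongside $\epsilon$, and $\tilde p$ is smooth in them as well. This recovers the extension noted in \cite[Remark 1]{ds}.
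\end{rem}

\end{document}
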